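# Optimal robust certification of high-dimensional quantum devices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A prepare-and-measure experiment certifies quantum behaviour when its statistics would require a classical message much larger than the quantum carrier. Rank criteria make such certification stable under noise, but for a $d$-level carrier they stop at classical dimension $d^2$. Here we determine the largest classical dimension that a noisy carrier can certify. At any fixed visibility $0<v<1$ it equals $(1-v)^{-d+o(d)}$, and a single fixed measurement attains it. For every growth rate, we also find the exact limiting amount of additional error that this protocol tolerates. If the receiver's basis is supplied as an input, the same exponent holds against shared randomness, two-way communication and losses, with a number of rounds independent of $d$. The proof shows that a classical strategy leaves Gaussian noise in the overlap between the prepared and detected states, with a variance set by the message size. All results are theoretical and asymptotic in $d$.

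---

A quantum device can be tested from the outside, by showing that its input-output statistics are too costly for any classical device. In communication experiments the natural cost is the number of distinct messages. A useful test should rule out as many messages as possible, and its verdict should survive imperfections.

The most economical tests give the receiver no input and the parties no shared resources. Their statistics form a *communication matrix* (CM). Shared randomness must be excluded here, since with it $d$ classical messages always suffice [1]. Without it, even a noiseless qubit can have unbounded classical cost [2], and exponential gaps are known for special matrices from the theory of extended formulations [3,4]. Fernández *et al.* [5] made CM tests robust through a rank-stability criterion. Their protocols reach classical dimensions $2d$ and $d(d+1)/2$, and were implemented for $d\le7$. Rico *et al.* [6] raised the noise-tolerant value to $d^2$.

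Three gaps remain. First, a quantum CM has rank at most $d^2$, so rank stability can go no further. Second, the stronger tests that give the receiver an input do not determine the exponent. Montanaro [7] proved a bound $e^{cd}$, with an unspecified $c>0$, for a noiseless carrier and small constant error. Building on the kind of overlap score used experimentally in [8], Bernal and Tavakoli [9] recently certified $\exp[\Omega(vd/\ln d)]$ messages at every visibility $v$ and detection efficiency. They also showed that $O((1-v)^{-d})$ messages suffice with shared randomness. Third, this ceiling is known to be attained for the harder task of rebuilding the quantum state itself [10]. That result does not constrain a receiver who only has to report a measurement outcome.

In this work we close these gaps. We show that the exponent of the ceiling is attained robustly, already by a CM, and we compute the exact trade-off between certified rate and tolerated error for the protocol that attains it.

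## Protocol and robustness

Alice receives $x$ with probability $\pi_x$ and prepares a state $\varrho_x$ on $\mathbb C^d$. The carrier suffers isotropic noise, and Bob applies a fixed POVM $\{M_b\}$. The CM at visibility $v$ is

$$P_{xb}=\operatorname{tr}\Big[\Big(v\varrho_x+(1-v)\frac{I}{d}\Big)M_b\Big].\tag{1}$$

Its classical dimension is the nonnegative rank, $d_C(P)=\operatorname{rank}_+(P)$ [2,5]. A real device produces some other row-stochastic matrix $P'$. We measure the deviation by the average total variation distance

$$\operatorname{dist}(P,P')=\frac12\sum_x\pi_x\sum_b|P_{xb}-P'_{xb}|.$$

Throughout, $o(1)$ refers to $d\to\infty$ with all other parameters fixed. We write $R_v=\ln\frac1{1-v}$, with $R_1=\infty$.

**Theorem 1 (optimal certified dimension).**

*(a) Let $0<v<1$. For large $d$, every CM of the form (1) has $d_C\le C_v\,d^{12}(1-v)^{-d}$, where $C_v$ depends only on $v$.*

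*(b) Let $0<v\le1$. There are CMs $P^{d,v}$ of the form (1) with the following property. For every $0<R<R_v$ there is an $\varepsilon>0$ such that, for all large $d$,*

$$\operatorname{dist}(P^{d,v},P')\le\varepsilon\quad\Longrightarrow\quad d_C(P')>e^{Rd}.$$

For $v<1$ the largest certifiable dimension is therefore $(1-v)^{-d+o(d)}$. Part (a) is a version without shared randomness of the ceiling in [9,10]. The new content is part (b).

Our criterion uses the rescaled overlap $z=\sqrt d\,\langle\psi|\phi\rangle$ between a prepared vector $\psi$ and a detected vector $\phi$. Let

$$\gamma_t(z)=\frac{e^{-|z|^2/t}}{\pi t},\qquad \beta_R(F)=\sup_{c\in\mathbb C}\,(F*\gamma_{e^{-R}})(c).$$

Thus $\beta_R(F)$ is the best mean score $F(z)$ available when $z$ is blurred by Gaussian noise of variance $e^{-R}$. Supplementary Secs. A–C show that $e^{Rd}$ classical messages cannot beat this value while spreading their outputs over the whole sphere. This bound takes the place of Weyl's inequality in [5].

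## State preparations and measurements

Give the unit sphere of $\mathbb C^d$ its uniform probability measure. Divide it into the Voronoi cells $\Omega_x$ of a maximal $1/(2d)$-separated set. There are at most $(1+4d)^{2d}$ cells, each of diameter at most $1/d$. Let $\pi_x$ be the measure of $\Omega_x$, and set

$$\varrho_x=\frac1{\pi_x}\int_{\Omega_x}|\psi\rangle\langle\psi|\,d\psi,\qquad M_b=d\int_{\Omega_b}|\phi\rangle\langle\phi|\,d\phi .$$

Equation (1) then defines $P^{d,v}$. As in [5], no ancilla is needed. Bob measures in a locally drawn random basis and reports the cell of the detected vector.

For large $d$, the quantum overlap $z$ has density

$$q_v(z)=(1-v+v|z|^2)\,\gamma_1(z).$$

Its distance from all blurred distributions is

$$\Delta(v,R)=\inf_\mu\ \tfrac12\big\|q_v-\mu*\gamma_{e^{-R}}\big\|_1,$$

where $\mu$ ranges over probability measures on $\mathbb C$.

**Theorem 2 (exact error tolerance).** *For $0<v\le1$ and $R>0$,*

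$$\lim_{d\to\infty}\ \inf\big\{\operatorname{dist}(P^{d,v},P'):\ d_C(P')\le e^{Rd}\big\}=\Delta(v,R).$$

*Moreover, $\Delta(v,R)>0$ if and only if $R<R_v$.*

Theorem 1(b) follows with any $\varepsilon<\Delta(v,R)$, and no larger tolerance is possible for this CM. The threshold has an optical meaning. The density $q_v$ is the Husimi function of a single photon with transmission $v$. The variance of the widest Gaussian that can be deconvolved from it is $1-v$, which is one minus its nonclassical depth [11].

The score $F(z)=ea|z|^2e^{-a|z|^2}$, with $0<a\le1$, gives the closed-form bound

$$\Delta(v,R)\ \ge\ \frac{ea\,[1+a+v(1-a)]}{(1+a)^3}-\frac{e^{at}}{(1+at)^2},\qquad t=e^{-R}.\tag{2}$$

Take $v=1$ and $a=3/5$. For large $d$, an arbitrary error of $5\%$ still certifies $d_C>(4/3)^d$, and an error of $3.5\%$ certifies $d_C>(3/2)^d$.

Losses need no fair-sampling assumption. Deleting a no-click column and renormalizing the rows cannot increase the nonnegative rank, so Theorem 2 can be applied to the postselected matrix.

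## Implementation & Finite Statistics

A matrix with $d_C>e^{Rd}$ has exponentially many entries, so estimating all of them is impractical. This can be avoided by supplying Bob's basis from outside, as in [8,9].

In each round Alice receives a uniform $\psi$, and Bob receives an independent Haar-random basis $\{\phi_1,\dots,\phi_d\}$. Bob outputs an index $b$ or declares no click. The round scores

$$S=F\big(\sqrt d\,\langle\psi|\phi_b\rangle\big)-\beta_R(F)$$

on a click, and $S=0$ otherwise. The quantum strategy sends $\psi$ at visibility $v$ and measures the given basis with detection efficiency $\eta$.

**Theorem 3 (test with random bases).** *Fix $0<v,\eta\le1$, $0<R<R_v$ and $0<g<\eta\Delta(v,R)$. There is a function $F:\mathbb C\to[0,1]$, independent of $d$, such that:*

1. *The quantum strategy has mean score at least $g$ for all large $d$.*
2. *Every classical protocol with at most $e^{Rd}$ transcripts per round has mean score at most $o(1)$, even with shared randomness and two-way communication.*

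*For large $d$, comparing the average of $N$ scores with $g/2$ separates the two cases with error probability at most $e^{-Ng^2/8}$. The classical devices may have memory.*

The strategy behind Theorem 1(a) works for every measurement. Hence simulating a qudit of visibility $v<1$ costs

$$d\log_2\frac1{1-v}+o(d)\ \text{ bits}.$$

Neither shared randomness nor interaction lowers the leading term. Table I compares the results.

**Table I. Classical dimension certified by a $d$-level carrier.**

| Result | Input for Bob | Imperfections | Certified dimension |
|---|---|---|---|
| [5] | no | small spectral-norm error | up to $d(d+1)/2$ |
| [6] | no | noise preserving the rank | $d^2$ |
| [7] | yes | small constant error | $e^{cd}$, $c$ unspecified |
| [9] | yes | any fixed $v,\eta$ | $\exp[\Omega(vd/\ln d)]$ |
| Theorems 1, 2 | no | any fixed $v<1$, plus error | $(1-v)^{-d+o(d)}$, optimal |
| Theorem 3 | yes | any fixed $v<1$ and $\eta$ | $(1-v)^{-d+o(d)}$, optimal |

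## Discussion

Theorem 1 also fixes an exponent in convex optimization. Suppose a polytope contains all states of visibility $v$ and lies inside the state space. If it is a projection of a polytope with $r$ facets, Yannakakis' factorization theorem [12] gives $\operatorname{rank}_+(P^{d,v})\le r+1$. Together with Sec. D, this shows that the least such $r$ is $(1-v)^{-d+o(d)}$.

Real density matrices of order $n=2d$ map linearly onto the complex ones, preserving the maximally mixed state. They therefore need $r\ge(1-v)^{-n/2+o(n)}$. Fawzi [13] proved $r\ge e^{c\sqrt n}$ for this problem and left its tightness open.

Our results have two limitations. The proof uses compactness and gives no explicit dimension from which the bounds apply. It therefore does not improve the measured values for $d\le7$ in [5], or the finite-dimensional figures in [9]. The protocol also uses superpositions of all $d$ modes, whereas two-mode superpositions suffice in [5].

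## Conclusions

A $d$-level carrier of visibility $v<1$ can robustly certify classical dimension $(1-v)^{-d+o(d)}$, and no more. One fixed measurement achieves this, with an error tolerance given exactly by a Gaussian deconvolution problem in the plane. With externally chosen bases, the same exponent can be certified against much stronger classical models in a bounded number of rounds. Making the $o(d)$ term explicit is the main open problem.

## Supplementary Information

We identify $\mathbb C^d$ with $\mathbb R^{2d}$, so that $x\cdot y=\operatorname{Re}\langle x|y\rangle$. Entropies use natural logarithms. Since $t\mapsto\gamma_t$ is continuous in $L^1$, both $\beta_R(F)$ and $\Delta(v,R)$ are continuous in $R$.

### A. Decomposition of the inputs

We first show that any bounded random vector becomes regular once a small amount of information about it is revealed. The construction combines three known ideas: observation through a Gaussian channel [14,15], decomposition into concentrated pieces [16], and an energy increment [17].

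Define the Hilbert-space-valued map

$$\Phi(x)=\bigoplus_{k\ge0}\frac{x^{\otimes k}}{\sqrt{k!\,d^{k/2}}},\qquad\text{so that}\quad\langle\Phi(x),\Phi(y)\rangle=e^{x\cdot y/\sqrt d}.$$

**Lemma 1.** *Fix $0<\delta<1$. There are constants $L,B$ and a sequence $\epsilon_d\to0$, depending only on $\delta$, such that the following holds for large $d$. Let $X\in\mathbb R^{2d}$ take finitely many values, with $|X|\le2\sqrt d$. Let $G$ be an independent standard Gaussian vector. Then there are a function $U$ of $(X,G)$ and a vector $c=c(U)$ such that $X'=X-c$ satisfies:*

*(a) $W=G+\sqrt\delta X$ is a function of $U$, and $I(X;U)\le7\delta d$.*

*(b) $|X'|\le4\sqrt d$, and $\mathbb E(\theta\cdot X')^2\le2L|\theta|^2$ for all $\theta$.*

*(c) With probability at least $1-\epsilon_d$, the value of $U$ is regular. This means that $\|\mathbb E[\Phi(X')|U]\|^2\le B$ and that, for all complex functions $a$ with $|a|\le1$,*

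$$\big\|\mathbb E[\Phi(X')a(X)|U]-\mathbb E[\Phi(X')|U]\,\mathbb E[a(X)|U]\big\|\le\epsilon_d .$$

*Proof.* Let $\Psi$ be a random vector and $A$ an event of probability $p\in(0,1)$. Revealing whether $A$ occurs raises the expected squared norm of the conditional mean of $\Psi$ by

$$\frac p{1-p}\big\|\mathbb E[\Psi|A]-\mathbb E\Psi\big\|^2=\frac{\|\mathbb E[(\Psi-\mathbb E\Psi)1_A]\|^2}{p(1-p)}.\tag{S1}$$

*Step 1: subgaussian cells.* Comparing with the standard Gaussian gives $I(X;W)\le\delta\,\mathbb E|X|^2/2\le2\delta d$.

Given $W$, choose a partition of the support of $X$, with label $S_1$, that maximizes

$$\delta\,\mathbb E\big|\mathbb E[X|S_1]\big|^2-H(S_1)$$

under the posterior law. There are finitely many partitions, and we break ties in a fixed order. Comparison with the trivial partition gives $H(S_1|W)\le4\delta d$.

Let $\nu$ be the law of $X$ given $(W,S_1)$, and let $c$ be its mean. Splitting the cell along a set $A$ with $\nu(A)=p$ cannot increase the objective. The binary entropy of $p$ is at most $p\ln(e/p)$, so (S1) yields

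$$\big|\mathbb E_\nu[X'|A]\big|^2\le\delta^{-1}\ln(e/p).$$

Take $A=\{u\cdot X'\ge y\}$ with $|u|=1$ and $y>0$. Then $\nu(A)\le e^{1-\delta y^2}$. A centred variable with such tails on both sides is subgaussian [18], so for some $L=L(\delta)$,

$$\mathbb E_\nu e^{\theta\cdot X'}\le e^{L|\theta|^2}\quad\text{for all }\theta.\tag{S2}$$

Expanding at $\theta=0$ proves (b).

*Step 2: a bound inherited by subsets.* For $\nu(A)=p>0$, put $\Pi(A)=\|\mathbb E_\nu[\Phi(X')|A]\|^2$. Let $\xi,\xi_1,\dots,\xi_N$ be independent copies of $X'$ conditioned on $A$, so that $\Pi(A)=\mathbb Ee^{\xi\cdot\xi_1/\sqrt d}$. Jensen's inequality and (S2) give

$$\Pi(A)^N\le\mathbb E\,e^{\xi\cdot\sum_j\xi_j/\sqrt d}\le p^{-1}\,\mathbb E\exp\Big(\frac Ld\Big|\sum_{j=1}^N\xi_j\Big|^2\Big).\tag{S3}$$

With $N=2$ this gives $\Pi(A)\le p^{-1/2}e^{32L}$.

Now suppose $p\ge p_0$ for a fixed $p_0>0$. For $i\ne j$ we have $\mathbb E(\xi_i\cdot\xi_j)^2\le32Ld/p_0$ and $|\xi_i\cdot\xi_j|\le16d$. For fixed $N$, the right side of (S3) is therefore at most $p_0^{-1}(e^{16LN}+o(1))$. Choosing $N$ large shows that $\Pi(A)\le2e^{16L}$ once $d\ge d_0(p_0,\delta)$.

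*Step 3: energy increment.* Put $B=3e^{16L}$. Fix an integer $J\ge1$, and choose $p_0$ with $2^J\sqrt{p_0}\,e^{32L}\le1/J$. By Step 2, for $d\ge d_0$ every partition of the cell into at most $2^J$ parts has energy $\sum_A\nu(A)\Pi(A)\le B$.

Let $\mathcal E_j$ be the largest energy achievable with at most $2^j$ parts. Some $j<J$ satisfies $\mathcal E_{j+1}-\mathcal E_j\le B/J$. Let $S_2$ label a partition that attains $\mathcal E_j$. For each of its parts, define

$$\iota(A)=\max_{A_1\subset A}\big\|\mathbb E_\nu\big[(\Phi(X')-\mathbb E_\nu[\Phi(X')|A])1_{A_1}\big|A\big]\big\|.$$

Split every part along its maximizing subset. Equation (S1) gives $4\sum_A\nu(A)\iota(A)^2\le B/J$. Hence $\iota\le J^{-1/4}$ except with probability $B/(4\sqrt J)$. The parts with $\nu(A)<p_0$ have total probability at most $1/J$, and all other parts have $\Pi(A)\le B$.

A complex function with $|a|\le1$ is a combination of four $[0,1]$-valued functions, each a mixture of indicators. So the norm in (c) is at most $4\iota$.

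Finally, let $J=J_d\to\infty$ so slowly that $d\ge d_0$ and $J\ln2\le\delta d$. Set $U=(W,S_1,S_2)$. Then (c) holds, and $I(X;U)\le(2+4+1)\delta d$. ∎

### B. Gaussian fluctuations of the overlap

We use Cramér's theorem [19]: if the sum of two independent real random variables is Gaussian, then each of them is Gaussian. Constants count as Gaussian.

For each $d$, let $X,Y$ be independent vectors as in Lemma 1. Apply the lemma to both with independent noises, obtaining $(U,X')$ and $(V,Y')$. The symbols $G,W,c$ refer to $X$. Write $\mathsf E$ and $\mathsf{Var}$ for expectation and variance given $(U,V)$. Under this conditioning $X$ and $Y$ remain independent.

**Lemma 2.** *Let $O=O_d$ be orthogonal matrices, $\zeta=X'\cdot OY'/\sqrt d$ and $s\in\mathbb R$. The following quantities tend to zero in $L^1$:*

*(i) $\mathsf E[e^{is\zeta}ab]-\mathsf E[e^{is\zeta}]\,\mathsf E[ab]$, for any $a=a(X,U,V)$ and $b=b(Y,U,V)$ bounded by $1$;*

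*(ii) $\mathsf Ee^{is\zeta}-\exp\big(is\,\mathsf E\zeta-\tfrac12s^2\,\mathsf{Var}\,\zeta\big)$.*

*Proof.* Properties (b) and (c) are invariant under rotations, so we may take $O=I$.

(i) Suppose $U$ and $V$ are regular. For complex $|s|\le1$, we have

$$e^{is\zeta}=\langle\Phi(X'),D_s\Phi(Y')\rangle,$$

where the pairing is bilinear and the contraction $D_s$ multiplies the $k$th summand by $(is)^k$. Two consequences follow. First, $\mathsf E\cosh\zeta\le B$. Second, the difference in (i) is at most $2\sqrt B\epsilon_d+\epsilon_d^2$ on the unit disc.

As a function of $s$, this difference is holomorphic and bounded by $4B$ on the strip $|\operatorname{Im}s|<1$. By Vitali's theorem, any sequence of such functions tends to zero throughout the strip. The convergence at a fixed real $s$ is therefore uniform over regular values and over $a,b$. Irregular values have vanishing probability.

(ii) Let $\mathcal K$ be the set of probability laws on $\mathbb R$ with $\int\cosh\le B$. It is weakly compact. Moments are continuous on $\mathcal K$ and separate its points, so polynomials in the moments are dense in $C(\mathcal K)$.

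Let $\Theta\in\mathcal K$ be the conditional law of $\zeta$ when $U,V$ are regular, and the point mass at zero otherwise. Define

$$\sigma=\frac{|Y'|^2}d,\qquad\Gamma=\frac{G\cdot Y'}{\sqrt d},\qquad\omega=\frac{(W-\sqrt\delta\,c)\cdot Y'}{\sqrt d}.$$

Since $W-\sqrt\delta\,c=G+\sqrt\delta X'$, we have

$$\Gamma=\omega-\sqrt\delta\,\zeta.\tag{S4}$$

Here $\sigma\le16$, $\mathbb E\Gamma^2\le16$ and $\mathbb E\zeta^2\le32L$. So every subsequence has a further subsequence along which $(\Theta,\sigma,\omega,\zeta,\Gamma)$ converges in law. We mark the limits by stars and establish two claims.

*Claim 1: given $(\Theta_*,\sigma_*,\omega_*)$, the law of $\zeta_*$ is $\Theta_*$.* Given $(U,V)$, the pair $(\sigma,\omega)$ is a function of $Y$. By (i),

$$\mathbb E\big[H(\Theta)\,b(\sigma,\omega)\,(e^{is\zeta}-\widehat\Theta(s))\big]\to0$$

for all bounded continuous $H$ and $b$. Passing to the limit proves the claim.

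*Claim 2: given $(\Theta_*,\sigma_*)$, the law of $\Gamma_*$ is $\mathcal N(0,\sigma_*)$.* Put $\chi=e^{is\Gamma}-e^{-s^2\sigma/2}$. It suffices to show that $\mathbb E[H(\Theta)b(\sigma)\chi]\to0$ when $|b|\le1$ and $H$ is a product of moments.

At regular values, the $k$th moment of $\Theta$ is the inner product of $\mathsf EX'^{\otimes k}/d^{k/4}$ and $\mathsf EY'^{\otimes k}/d^{k/4}$. Both have norm at most $\sqrt{k!B}$. Taking tensor products, we get $H(\Theta)=\langle\alpha(U),\alpha'(V)\rangle$ with $\|\alpha\|,\|\alpha'\|\le C_H$. Setting $\alpha,\alpha'$ to zero at irregular values changes the expectation by $o(1)$.

Let $\Xi(G)=\mathbb E[\alpha'(V)b(\sigma)\chi\,|\,G]$. The pair $(U,G)$ is independent of $(V,Y)$, so

$$\big|\mathbb E[\langle\alpha,\alpha'\rangle\, b\,\chi]\big|=\big|\mathbb E\langle\alpha(U),\Xi(G)\rangle\big|\le C_H\big(\mathbb E\|\Xi(G)\|^2\big)^{1/2}.$$

Expand the square using an independent copy $(\tilde V,\tilde Y)$ of $(V,Y)$, and integrate over $G$ first. This gives

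$$\mathbb E\|\Xi(G)\|^2\le C_H^2\,\mathbb E\Big[e^{-s^2(\sigma+\tilde\sigma)/2}\,\big|e^{s^2Y'\cdot\tilde Y'/d}-1\big|\Big].$$

The right side tends to zero, because $|Y'\cdot\tilde Y'|\le16d$ and $\mathbb E(Y'\cdot\tilde Y')^2\le32Ld$. This proves the claim.

Now condition on $(\Theta_*,\sigma_*)$. By Claim 1, $\omega_*$ and $\zeta_*$ are independent. By Claim 2 and (S4), $\omega_*-\sqrt\delta\zeta_*$ is Gaussian. Cramér's theorem shows that $\Theta_*$ is almost surely Gaussian.

At regular values, the modulus of the quantity in (ii) is a continuous function of $\Theta\in\mathcal K$ that vanishes on Gaussian laws. Its expectation therefore tends to zero along the chosen subsequence, and hence along the whole sequence. ∎

The next lemma is the key estimate. Its closest precursor is the projection theorem of Chakrabarti and Regev [20], which finds an approximately Gaussian component when the rate is small. Here the rate is arbitrary and the variance is sharp. Densities on the sphere are taken with respect to the uniform probability measure.

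**Lemma 3.** *Fix $R>0$ and a smooth, compactly supported $F:\mathbb C\to[0,1]$. Uniformly over independent unit vectors $\psi,\phi$ whose densities satisfy $\|f\|_\infty\|g\|_\infty\le e^{Rd}$,*

$$\mathbb EF\big(\sqrt d\,\langle\psi|\phi\rangle\big)\le\beta_R(F)+o(1).$$

*Proof.* It suffices to treat an arbitrary sequence of such pairs.

*Discretization.* Multiply $\sqrt d\,\psi$ by an independent radius with density $2d\,\lambda^{2d-1}$ on $[0,1]$. The result has Lebesgue density at most $\|f\|_\infty/\mathcal V_d$, where $\mathcal V_d=(\pi d)^d/d!$ is the volume of the ball of radius $\sqrt d$. Round it to the nearest point $X$ of $d^{-1}\mathbb Z^{2d}$. Then $|X|\le2\sqrt d$ and

$$\Pr(X=x)\le d^{-2d}\,\|f\|_\infty/\mathcal V_d.\tag{S5}$$

Construct $Y$ from $\phi$ in the same way. The radii differ from $1$ by $O(1/d)$ in mean, and rounding moves each vector by at most $d^{-1/2}$. So $\tilde z=\langle X|Y\rangle/\sqrt d$ differs from $z$ by $O(d^{-1/2})$ in $L^1$.

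*Gaussian replacement.* Fix $\delta$ and apply Lemma 1 to $X$ and $Y$. Write $\tilde z=z'+\ell$ with $z'=\langle X'|Y'\rangle/\sqrt d$. Given $(U,V)$, the remainder $\ell$ is a function of $X$ plus a function of $Y$.

Given $(U,V)$, let $Z\in\mathbb C\cong\mathbb R^2$ be Gaussian, independent of $\ell$, with the same mean and covariance as $z'$. For $s\in\mathbb C\setminus\{0\}$, we have $\operatorname{Re}(sz')=|s|\,X'\cdot OY'/\sqrt d$, where $O$ is multiplication by $s/|s|$. Also, $e^{i\operatorname{Re}(s\ell)}$ has the product form $ab$. Lemma 2 therefore gives

$$\mathbb Ee^{i\operatorname{Re}(s\tilde z)}-\mathbb Ee^{i\operatorname{Re}(s(Z+\ell))}\to0.$$

By Fourier inversion and dominated convergence, $\mathbb EF(\tilde z)=\mathbb EF(Z+\ell)+o(1)$.

*Variance.* Let $D_U$ be the relative entropy of the law of $X$ given $U$ from the law of $X$, and define $D_V$ likewise. Both have mean at most $7\delta d$. So $D_U,D_V\le\sqrt\delta\,d$ except with probability $14\sqrt\delta$.

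By (S5), the law of $X$ given $U$ has entropy at least $\ln(d^{2d}\mathcal V_d/\|f\|_\infty)-D_U$. Let $\Sigma_X$ be its covariance. Adding uniform noise on a lattice cube gives differential entropy at least $\ln(\mathcal V_d/\|f\|_\infty)-D_U$, and covariance $\tilde\Sigma_X=\Sigma_X+I/(12d^2)$. Gaussians maximize entropy at fixed covariance, so

$$(\det\tilde\Sigma_X)^{1/2d}\ge\frac1{2\pi e}\Big(\frac{\mathcal V_d\,e^{-D_U}}{\|f\|_\infty}\Big)^{1/d}.$$

The same bound holds for $Y$, and $\mathcal V_d^{1/d}\to\pi e$. For every $|s|=1$, independence and the arithmetic–geometric mean inequality now give

$$\mathsf{Var}\operatorname{Re}(sZ)\ge\frac{\operatorname{tr}(\Sigma_XO\Sigma_YO^{\mathsf T})}d\ge2(\det\tilde\Sigma_X\det\tilde\Sigma_Y)^{1/2d}-o(1)\ge\tfrac12e^{-R-3\sqrt\delta}$$

for large $d$, outside the exceptional event. There $Z$ is the sum of a variable with density $\gamma_{e^{-R-3\sqrt\delta}}$ and an independent Gaussian. Hence

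$$\limsup_d\,\mathbb EF(z)\le\beta_{R+3\sqrt\delta}(F)+14\sqrt\delta.$$

Let $\delta\to0$. ∎

### C. Noise analysis

#### From product laws to classical strategies

**Lemma 4.** *Fix $R$ and $F$ as in Lemma 3. Let*

$$Q(\psi,\phi)=\sum_{m=1}^rp_mf_m(\psi)g_m(\phi),$$

*where $f_m,g_m$ are probability densities, $p_m\ge0$, $\sum_mp_m\le1$ and $r\le d\,e^{Rd}$. Then, uniformly in $Q$,*

$$\int_{\{Q\le d^2\}}F(z)\,Q\ \le\ \beta_R(F)\sum_mp_m+o(1).$$

*Proof.* Split the $m$th term according to $j=\lceil\ln f_m(\psi)\rceil$ and $k=\lceil\ln g_m(\phi)\rceil$. Each piece is a product measure.

Discard the terms with $p_m<1/(dr)$ and the pieces with $\min(j,k)\le-d$. Their total weight is at most $1/d+2e^{-d}$. Pieces with $p_me^{j+k-2}\ge d^2$ lie in $\{Q>d^2\}$ and contribute nothing.

The other pieces satisfy $e^{j+k}\le e^2d^4e^{Rd}$ and $j,k>-d$, so there are $O(d^2)$ of them for each $m$. Discard those of weight below $p_m/d^3$, at a total cost of $O(1/d)$.

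After normalization, each remaining piece is a product density bounded by $d^3e^{j+k}\le e^2d^7e^{Rd}$. Apply Lemma 3 with any fixed $R'>R$, sum over the pieces, and let $R'\downarrow R$. ∎

#### The deconvolution distance

**Lemma 5.** *We have*

$$\Delta(v,R)=\sup_F\Big[\int Fq_v-\beta_R(F)\Big],$$

*where $F:\mathbb C\to[0,1]$ may range over all measurable functions or only over smooth, compactly supported ones. Moreover, $\Delta(v,R)>0$ if and only if $R<R_v$.*

*Proof.* Put $t=e^{-R}$. Since $\int F\,(\mu*\gamma_t)\le\beta_R(F)$, each bracket is at most $\Delta$.

The densities $\mu*\gamma_t$ form a convex subset of $L^1$. The Hahn–Banach theorem gives a real $h$ with $|h|\le1$ and $\int h\,(q_v-\mu*\gamma_t)\ge2\Delta$ for all $\mu$. Then $F=(1+h)/2$ attains $\Delta$. Convolving $F$ with a narrow Gaussian and multiplying by a wide smooth cutoff does not increase $\beta_R$, and changes $\int Fq_v$ arbitrarily little.

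Next put $\tau=1-t$. Since $q_v=(1+v\,\partial_z\partial_{\bar z})\gamma_1$, we have $q_v=\tilde q*\gamma_t$ with

$$\tilde q=(1+v\,\partial_z\partial_{\bar z})\gamma_\tau=\Big(1-\frac v\tau+\frac{v|z|^2}{\tau^2}\Big)\gamma_\tau .$$

If $\tau\ge v$, then $\tilde q$ is a probability density and $\Delta=0$.

If $\tau<v$, then $\tilde q$ is negative near the origin. Suppose that $\mu_j*\gamma_t\to q_v$ in $L^1$. The characteristic functions of $\mu_j$ then converge pointwise to the Fourier transform of $\tilde q$. Lévy's continuity theorem would make $\tilde q$ a probability density, a contradiction. Finally, $\tau<v$ is equivalent to $R<R_v$. ∎

To obtain (2), take $F=ea|z|^2e^{-a|z|^2}$. Gaussian integration shows that $\int Fq_v$ is the first term of (2), and that

$$(F*\gamma_t)(c)=\frac{ea\,(t+y)\,e^{-ay}}{(1+at)^2},\qquad y=\frac{|c|^2}{1+at}.$$

The maximum occurs at $t+y=1/a$ and equals the second term.

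#### Lower bound in Theorem 2

Let $K(\psi,\phi)=1-v+v|z|^2$, which is at most $d$. Under the uniform measure, $z$ has density

$$n_d(z)=\frac{d-1}{\pi d}\Big(1-\frac{|z|^2}d\Big)_+^{d-2},$$

which tends pointwise to $\gamma_1$. By Scheffé's lemma, the law of $z$ under $K$ converges to $q_v$ in $L^1$.

Lift any matrix $P'$ to the density equal to $P'_{xb}/\pi_b$ on $\Omega_x\times\Omega_b$. This turns $\operatorname{dist}$ into total variation distance. The lift of $P^{d,v}$ is the average of $K$ over pairs of cells. For $\psi,\psi'$ in one cell,

$$\int|K(\psi,\phi)-K(\psi',\phi)|\,d\phi\le\big\||\psi\rangle\langle\psi|-|\psi'\rangle\langle\psi'|\big\|_1\le\frac2d,$$

and the same holds in the second variable. So the lift of $P^{d,v}$ is within $4/d$ of $K$ in $L^1$.

If $d_C(P')\le e^{Rd}$, its lift $Q$ has the form required by Lemma 4. The set $\{Q>d^2\}$ has uniform measure at most $d^{-2}$, and hence $K$-measure at most $1/d$. Testing with $F(z)1_{\{Q\le d^2\}}$ gives

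$$\operatorname{dist}(P^{d,v},P')\ge\int Fq_v-\beta_R(F)-o(1).$$

By Lemma 5, the lower limit in Theorem 2 is at least $\Delta(v,R)$. ∎

### D. Classical strategies

Both constructions use random lists of pure states, in the manner of [9,10,21,22]. Write $C_\psi(\tau)=\{u:|\langle u|\psi\rangle|^2\ge\tau\}$. This cap has measure $(1-\tau)^{d-1}$.

#### Upper bound in Theorem 2

Fix $0<R'<R$, put $\tau=1-e^{-R'}$, and fix $\mu$. Averaging $\mu$ over phases does not increase $\|q_v-\mu*\gamma_{1-\tau}\|_1$. By weak approximation, we may therefore assume that $\mu$ is the law of $\sqrt\tau\,\alpha$, where $\alpha$ has density $w\gamma_1$ and $w\ge0$ is continuous, radial and compactly supported.

Draw $\lfloor e^{Rd}\rfloor$ independent uniform vectors $u_m$. Given $\psi$, Alice sends a uniformly chosen index with $u_m\in C_\psi(\tau)$, or a fixed index if there is none. Bob outputs $\phi$ with density $w(\sqrt d\langle u_m|\phi\rangle)/Z_d$, where $Z_d=\int wn_d\to1$.

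For fixed $\psi$, the number $T$ of vectors in the cap tends to infinity in probability. Given $T\ge1$, they are independent and uniform in the cap. The output density is then within $\|w\|_\infty/(Z_d\sqrt T)$, in expected $L^1$ distance, of

$$\kappa_d(\psi,\phi)=Z_d^{-1}\,\mathbb E_{u\in C_\psi(\tau)}\,w(\sqrt d\langle u|\phi\rangle).$$

Some fixed list therefore achieves error $o(1)$ on average over $\psi$.

The kernel $\kappa_d$ depends only on $|z|$. Decompose $u$ along $\psi$ and its orthogonal complement, and note that $|\langle u|\psi\rangle|^2\to\tau$ in probability. This gives the pointwise limit

$$\kappa_d\to\kappa(z)=\mathbb E\,w\big(\sqrt\tau z+\sqrt{1-\tau}\,\xi\big),\qquad\xi\sim\gamma_1.$$

For $z\sim\gamma_1$, the pair $(z,\sqrt\tau z+\sqrt{1-\tau}\,\xi)$ is exchangeable. Hence $\kappa\gamma_1=\mu*\gamma_{1-\tau}$. By Scheffé's lemma, the total variation distance between $\kappa_d$ and $K$ tends to $\frac12\|\mu*\gamma_{1-\tau}-q_v\|_1$.

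Finally, let Alice draw $\psi$ uniformly from $\Omega_x$, and let Bob report the cell of $\phi$. This gives a CM with $d_C\le e^{Rd}$ and does not increase the distance. Optimizing over $\mu$ and letting $R'\uparrow R$ completes the proof of Theorem 2. ∎

#### Proof of Theorem 1(a)

Put $a=v+1/d$. The mean of $|u\rangle\langle u|$ over $C_\psi(a)$ is

$$\varrho_\psi=a|\psi\rangle\langle\psi|+(1-a)I/d.$$

This follows from the symmetry of the cap, since the mean overlap in it is $a+(1-a)/d$.

Draw $r=\lceil2d^{12}(1-a)^{1-d}\rceil\le C_vd^{12}(1-v)^{-d}$ independent uniform vectors. For fixed $\psi$, the Chernoff bound shows that at least $d^{12}$ of them lie in the cap, except with probability $e^{-d^{12}/4}$. By Hoeffding's inequality, the average of their projectors is then within $\sqrt2\,d^{-5}$ of $\varrho_\psi$ in every entry, except with probability $4d^2e^{-d^2/2}$.

Take a union bound over a $d^{-3}$-net of the sphere, which has $e^{O(d\ln d)}$ points. For large $d$ we obtain a list whose convex hull $\mathcal P$ comes within $3d^{-3}$ in trace norm of every $\varrho_\psi$.

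Let $A$ be traceless and Hermitian, with largest eigenvalue $\lambda$. Then $\|A\|\le d\lambda$. Choosing $\psi$ to be a top eigenvector gives

$$\max_{\varrho\in\mathcal P}\operatorname{tr}(A\varrho)\ge(a-3d^{-2})\lambda\ge v\lambda.$$

The right side is the maximum of $\operatorname{tr}(A\varrho)$ over all states of visibility $v$. By separation, $\mathcal P$ contains all of them.

Alice writes her noisy state as a mixture of the $|u_m\rangle\langle u_m|$ and sends a sampled index $m$. Bob outputs $b$ with probability $\langle u_m|M_b|u_m\rangle$. This reproduces any measurement exactly with $r$ messages. ∎

### E. Proof of Theorem 3

By Lemma 5, choose a smooth, compactly supported $F$ with $\eta\,[\int Fq_v-\beta_R(F)]>g$. In the quantum strategy, the pair $(\psi,\phi_b)$ has density $\eta K$ on clicks. The mean score therefore converges to $\eta\,[\int Fq_v-\beta_R(F)]$.

For a classical protocol, fix all shared and private randomness. The inputs that lead to a given transcript and a given output $b$ form a product set. On that set, $\psi$ and $\phi_b$ are independent. So the law $Q$ of $(\psi,\phi_b)$ on clicks is a sum of at most $d\,e^{Rd}$ product measures.

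For each fixed $j$, the pair $(\psi,\phi_j)$ is uniform. Summing over $j$ shows that $Q$ has a density bounded by $d$. Lemma 4 then gives

$$\mathbb ES=\int FQ-\beta_R(F)\int Q\le o(1),$$

uniformly over protocols. Averaging over the randomness preserves this bound.

Each round has fresh inputs, so the bound also holds conditionally on all earlier rounds. For large $d$ it is at most $g/4$. The scores lie in an interval of length one. The Azuma–Hoeffding inequality therefore bounds both error probabilities by $e^{-2N(g/4)^2}=e^{-Ng^2/8}$. ∎
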